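\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\po}{\RR_+^N}
\newcommand{\cube}{H^N}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lin}{span}

\begin{document}

\title[Counting Faces by Tossing Coins]{Counting the Faces of Projected
Hypercubes and Orthants by Tossing Coins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a random $n\times N$ matrix whose nullspace is generic and
orthant-symmetric, and let $Q$ be the hypercube or the positive orthant of
$\RR^N$. Donoho and Tanner showed that the expected number of $k$-faces of
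$AQ$, divided by the number of $k$-faces of $Q$, equals the probability of
fewer than $n-k$ heads in $N-k-1$ tosses of a fair coin. Their sharp
thresholds follow from this formula.

We give a short, self-contained proof in which the coins are actually tossed.
In a convex feasibility problem, an inequality with a random sign can be traded
for an equation imposed with probability $1/2$. After this trade, the face
count reduces to comparing the number of equations with the number of unknowns.
The proof uses neither Wendel's theorem nor Schl\"afli's count of regions, and
there is no recurrence to solve. The same step gives an exact formula for
box-constrained reconstruction that holds for every matrix.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A matrix $A$ with columns $a_1,\dots,a_N\in\RR^n$, $n<N$, maps the hypercube
$\cube=[0,1]^N$ onto a zonotope and the orthant $\po$ onto a polyhedral cone.
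Some faces survive the projection and others are lost. Donoho and Tanner
\cite{DT08,DT10} counted the survivors. The purpose of this note is to give a
simpler proof of their results, which we first recall.

\subsection{Thresholds for random zonotopes and cones}

Write $f_k(Q)$ for the number of $k$-dimensional faces of a polyhedron $Q$.
Face numbers of random projections were studied for the simplex by Affentranger
and Schneider \cite{AS92} and by Vershik and Sporyshev \cite{VS92}, and for the
cross-polytope by B\"or\"oczky and Henk \cite{BH99}. Thresholds become visible
when, as in \cite{VS92}, the three dimensions $k<n<N$ grow together:
\begin{equation}\label{eq:prop}
n\to\infty,\qquad k/n\to\rho\in(0,1),\qquad n/N\to\delta\in(0,1).
\end{equation}
For the hypercube and the orthant, only two properties of $A$ matter.

\begin{definition}[General Position]
The matrix $A$ is in \emph{general position} if every $n$ of its columns are
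linearly independent. For random $A$ this is required almost surely.
\end{definition}

\begin{definition}[Orthant Symmetry]
A random subspace $V\subset\RR^N$ is \emph{orthant-symmetric} if $SV$ has the
law of $V$ for every diagonal matrix $S$ with diagonal entries $\pm1$.
\end{definition}

In \cite{DT08} the nullspace of $A$ is the row span of an $(N-n)\times N$
matrix $B$ such that $BS$ has the law of $B$ and every $N-n$ columns of $B$ are
independent. Such a nullspace is orthant-symmetric. Its nonzero vectors have
fewer than $N-n$ zeros, so $A$ is in general position. Our hypotheses therefore
cover those of \cite{DT08}, and in particular the uniformly distributed random
orthogonal projection.

\begin{theorem}[Weak Thresholds, \cite{DT08,DT10}]\label{thm:weak}
Put $\rho_W(\delta)=\max(0,2-\delta^{-1})$. Let $A$ be in general position. Let
$Q=\cube$, or let $Q=\po$ and assume also that the nullspace of $A$ is
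orthant-symmetric. Under \eqref{eq:prop},
\[
\frac{\E f_k(AQ)}{f_k(Q)}\longrightarrow
\begin{cases}1,&\rho<\rho_W(\delta),\\ 0,&\rho>\rho_W(\delta).\end{cases}
\]
\end{theorem}

\subsection{Survival of every face}

Below a second threshold the orthant typically loses no $k$-face at all. Let
$h(\gamma)=-\gamma\log\gamma-(1-\gamma)\log(1-\gamma)$ and
\[
\psi(\delta,\rho)=h(\delta)+\delta h(\rho)-(1-\rho\delta)\log2 .
\]
For $1/2\le\delta<1$, let $\rho_S(\delta)$ be the unique zero of
$\psi(\delta,\cdot)$ in $[0,1]$.

\begin{theorem}[Strong Threshold, \cite{DT08}]\label{thm:strong}
Let $A$ be in general position, with orthant-symmetric nullspace. Under
\eqref{eq:prop}, with $\delta\ge1/2$ and $\rho<\rho_S(\delta)$,
\[
\Prob\{f_k(A\po)=f_k(\po)\}\longrightarrow1 .
\]
\end{theorem}

\subsection{Exact formulas in finite dimensions}

Both theorems come from an identity, which is the main result. Let
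\[
P_{m,M}=2^{-(M-1)}\sum_{\ell=0}^{m-1}\binom{M-1}{\ell},
\]
and let $X$ be the number of heads in $N-k-1$ fair tosses. Interchanging heads
and tails gives
\begin{equation}\label{eq:coins}
1-P_{N-n,N-k}=\Prob\{X<n-k\}.
\end{equation}

\begin{theorem}[Exact Face Counts, \cite{DT08,DT10}]\label{thm:exact}
Let $0\le k<n<N$ and let $A$ be in general position. Then
\begin{equation}\label{eq:cube}
\frac{f_k(A\cube)}{f_k(\cube)}=1-P_{N-n,N-k}.
\end{equation}
If moreover $A$ is random with orthant-symmetric nullspace, then
\begin{equation}\label{eq:orthant}
\frac{\E f_k(A\po)}{f_k(\po)}=1-P_{N-n,N-k}.
\end{equation}
\end{theorem}

These three statements contain Theorems 1.1, 1.5--1.7, 1.10 and 1.11 of
\cite{DT08}. (The subscripts of $P$ are transposed in the display of Theorem
1.10 there; the abstract and the proof have them as above.) The proof in
\cite{DT08} invokes Wendel's theorem on random points in a half-space
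\cite{We62}. Here that theorem comes out as the case $k=0$ of
\eqref{eq:orthant}.

\subsection{Trading inequalities for equations}

Our one tool is the following lemma. It has no genericity hypothesis.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $K\subset\RR^N$ be convex and let $D\subset\{1,\dots,N\}$. The following
two sets have the same cardinality:
\begin{itemize}
\item the sign vectors $s\in\{\pm1\}^D$ such that some $y\in K$ has
$s_iy_i\ge0$ for all $i\in D$;
\item the subsets $J\subset D$ such that some $y\in K$ has $y_i=0$ for all
$i\in J$.
\end{itemize}
\end{lemma}

We apply it to an affine slice of the row space of $A$. The first set then
lists faces of $A\cube$, and the second consists of all $J$ with $|J|<n-k$.
Thus each head counted by $X$ is a linear equation, and $X<n-k$ says that there
are few enough equations for a solution to exist.

The lemma itself is not new: it is a special case of an identity for reflection
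groups noted by Bolotin and Zaporozhets \cite[Remark 2.3]{BZ26}, and it has
older relatives \cite{La83,McD81,KM13}. Our contribution is the observation
that this lemma, which has a direct proof of a few lines, yields the face
counts outright. We have not found that derivation in the literature.

\subsection{Contents}

Section \ref{sec:proofs} proves everything stated so far; the whole proof of
Theorem \ref{thm:exact} is in Sections \ref{sec:exchange} and \ref{sec:exact}.
Section \ref{sec:contrast} compares it with earlier proofs. Section
\ref{sec:cs} applies the lemma to underdetermined linear systems, and Section
\ref{sec:more} proves the corollaries stated there. The main results do not
depend on the last three sections.

\section{Proofs of the main results}\label{sec:proofs}

We prove the lemma, then the exact formulas, and then read off the thresholds.

\subsection{Proof of Lemma \ref{lem:exchange}}\label{sec:exchange}

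Write $[C]=1$ if $C$ is nonempty and $[C]=0$ otherwise. For convex
$C\subset\RR^N$ and any coordinate $i$,
\begin{equation}\label{eq:swap}
[C\cap\{y_i\ge0\}]+[C\cap\{y_i\le0\}]=[C\cap\{y_i=0\}]+[C].
\end{equation}
Indeed, both sides are $0$ if $C$ is empty and $2$ if $C$ meets $\{y_i=0\}$.
Otherwise $C$ lies strictly on one side of this hyperplane, and both sides
are $1$.

Toss a fair coin for each $i\in D$, and constrain $y\in K$ by one of two rules:
\begin{center}
\begin{tabular}{ll}
(Ineq): & on heads require $y_i\ge0$, on tails require $y_i\le0$;\\
(Eq):   & on heads require $y_i=0$, on tails require nothing.
\end{tabular}
\end{center}
Given the other coins, and whichever rules they follow, the constraints on the
other coordinates cut out a convex set $C\subset K$. By \eqref{eq:swap},
changing the rule at $i$ does not change the probability that all constraints
can be met. Change the rule from (Ineq) to (Eq) at each $i\in D$ in turn. The
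first and last probabilities are the two cardinalities divided by $2^{|D|}$.
\qed

\subsection{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

Let $R=\{A^Tu:u\in\RR^n\}$ be the row space of $A$, and let
$\Sigma=\{\sgn y:y\in R\}\subset\{-1,0,1\}^N$. General position says:
\begin{equation}\label{eq:gp}
\text{any $n$ coordinates of $y\in R$ can be prescribed freely, and they
determine $y$.}
\end{equation}
In particular, a nonzero $y\in R$ has fewer than $n$ zeros. We use the standard
description of faces by sign vectors, cf.\ \cite[Section 7.3]{Zi95}.

\begin{lemma}\label{lem:faces}
For $k<n$, the $k$-faces of $A\cube$ are in bijection with the vectors in
$\Sigma$ having exactly $k$ zeros. The $k$-faces of $A\po$ are in bijection
with the nonnegative ones among these.
\end{lemma}

\begin{proof}
Let $Q$ be $\cube$ or $\po$. A nonempty face $G$ of $AQ$ is the set of
minimizers of some functional $\langle u,\cdot\rangle$. Its preimage $F$ in $Q$
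is the set of minimizers of $\langle y,\cdot\rangle$, where $y=A^Tu$, and
$G=AF$. For the cube, $F$ is given by $x_i=0$ where $y_i>0$ and $x_i=1$ where
$y_i<0$. For the orthant, minimizers exist exactly when $y\ge0$, and $F$ is
given by $x_i=0$ where $y_i>0$. So $G$, $F$ and $\sgn y$ determine one another.
Finally, $\dim G$ is the rank of $\{a_i:y_i=0\}$, which equals $k<n$ exactly
when $y$ has $k$ zeros.
\end{proof}

\textbf{The hypercube.} Fix a set $I$ of $k$ indices and an index $j\notin I$.
Let $D$ consist of the other $N-k-1$ indices, and apply Lemma
\ref{lem:exchange} to
\[
K=\{y\in R:\ y_j=1,\ y_i=0\text{ for }i\in I\}.
\]
\begin{itemize}
\item \emph{Equations.} By \eqref{eq:gp}, some $y\in K$ vanishes on
$J\subset D$ if and only if $k+|J|<n$.
\item \emph{Inequalities.} Extend $s\in\{\pm1\}^D$ to a vector $\sigma$ with
$\sigma_j=1$ and $\sigma_i=0$ on $I$. Some $y\in K$ has $s_iy_i\ge0$ on $D$ if
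and only if $\sigma\in\Sigma$. For ``if'', rescale a vector of $R$ with sign
$\sigma$. For ``only if'', $y$ has fewer than $n$ zeros, so some $z\in R$
agrees with $\sigma$ on them, and $\sgn(y+\eps z)=\sigma$ for small $\eps>0$.
\end{itemize}
So the vectors $\sigma\in\Sigma$ with zero set $I$ and $\sigma_j=1$ are as
numerous as the subsets of $D$ with fewer than $n-k$ elements. Since
$\Sigma=-\Sigma$, summing over $I$ gives
\[
f_k(A\cube)=2\binom Nk\sum_{\ell<n-k}\binom{N-k-1}{\ell}.
\]
Dividing by $f_k(\cube)=2^{N-k}\binom Nk$ and using \eqref{eq:coins}, we get
\eqref{eq:cube}.

\textbf{The orthant.} The space $R$ is the orthogonal complement of the
nullspace, so it too is orthant-symmetric. Hence $\Prob\{\sigma\in\Sigma\}$ is
the same for all $2^{N-k}$ sign vectors $\sigma$ with zero set $I$. Exactly one
of these is nonnegative, so $\E f_k(A\po)=2^{-(N-k)}\E f_k(A\cube)$. As
$f_k(\po)=2^{-(N-k)}f_k(\cube)$, we get \eqref{eq:orthant}. \qed

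\subsection{Proof of Theorem \ref{thm:weak}}\label{sec:weak}

The ratio in question is $\Prob\{X<n-k\}$. The variance of $X$ is at most
$N/4$, while
\begin{equation}\label{eq:gap}
\frac{n-k-\E X}{N}=\frac{2n-N-k+1}{2N}\longrightarrow
\frac\delta2\,(2-\delta^{-1}-\rho).
\end{equation}
This limit is positive if $\rho<\rho_W(\delta)$ and negative if
$\rho>\rho_W(\delta)$. Apply Chebyshev's inequality. \qed

\medskip
Hoeffding's inequality \cite{Ho63},
$\Prob\{|X-\E X|\ge t\}\le2e^{-2t^2/N}$, shows that the convergence is
exponentially fast. Since $0\le f_k(AQ)/f_k(Q)\le1$, Markov's inequality and
the Borel--Cantelli lemma then give almost sure convergence of this ratio as
well.

\subsection{Proof of Theorem \ref{thm:strong}}

The function $\psi(\delta,\cdot)$ is concave, nonpositive at $0$ and positive
at $1$. So it has one zero, and is negative to the left of it and positive to
the right. If $\delta=1/2$, then $\rho_S=0$ and there is nothing to prove. If
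$\delta>1/2$, then $\psi(\delta,\rho_W)=h(2\delta-1)>0$, so
$\rho<\rho_S<\rho_W$, and $N-n\le(N-k)/2$ for large $n$. Each binomial
coefficient in $P_{N-n,N-k}$ is then at most $\binom{N-k}{N-n}$.

We finish with the first-moment bound of \cite{DT08}. By Lemma \ref{lem:faces},
$f_k(\po)-f_k(A\po)$ is a nonnegative integer. By \eqref{eq:orthant} and
$\binom ab\le e^{ah(b/a)}$, its mean is
\[
\binom Nk P_{N-n,N-k}
\le\frac{2N}{2^{N-k}}\binom Nk\binom{N-k}{N-n}
=\frac{2N}{2^{N-k}}\binom Nn\binom nk
\le 2Ne^{N\psi(n/N,\,k/n)}.
\]
This tends to $0$ because $\psi(\delta,\rho)<0$. \qed

\section{Contrasting the Argument with Earlier Proofs}\label{sec:contrast}

\subsection{The route through Schl\"afli's recurrence}

The proof in \cite{DT08} translates survival of a face into a condition on the
nullspace and then quotes Wendel's theorem. That theorem rests on Schl\"afli's
formula for the number $C(M,d)$ of regions cut out of $\RR^d$ by $M$ linear
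hyperplanes in general position; see \cite{Co65,Wi66} and
\cite[Section 8.2.1]{SW08}.

The shortest earlier proof known to us combines Lemma \ref{lem:faces} directly
with Schl\"afli's formula. Written out in full, its counting part has four
steps:
\begin{enumerate}
\item check that general position passes to the arrangement induced on an
intersection of hyperplanes;
\item match the regions split by a new hyperplane with the regions of the
arrangement induced on it, to get $C(M,d)=C(M-1,d)+C(M-1,d-1)$;
\item settle the boundary cases;
\item solve the recurrence, or verify a known answer, for all $M$ and $d$.
\end{enumerate}
Identity \eqref{eq:swap} is the convexity fact behind step (2), and we use it
once per coordinate. The rest is not needed. Since we work with weak
inequalities, \eqref{eq:swap} holds for every convex set, so there is no
hypothesis to carry along, no change of dimension and no boundary case. The
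binomial sum does not have to be known in advance, since it is the number of
solvable systems of equations. The one step we add is the perturbation
$y+\eps z$ in Section \ref{sec:exact}.

The simplification lies in this count. Lemma \ref{lem:faces} is standard, and
averaging over signs is Wendel's device. Deriving weak thresholds from limit
theorems for the binomial law is done in \cite{HS22,GKT22}.

\subsection{Other routes}

Kabluchko, Vysotsky and Zaporozhets \cite{KVZ17} derive Wendel's theorem from
characteristic polynomials and Zaslavsky's theorem. Kabluchko and Tarasov
\cite{KT26} show that the count is invariant under deformation and evaluate it
on one configuration. Regions can also be counted through their nearest points
to an auxiliary generic point, as in Lofano and Paolini \cite{LP21} and
Kabluchko \cite{Ka20}. These methods reach well beyond the present problem, but
each needs apparatus that Section \ref{sec:proofs} does without.

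\subsection{Sources of the exchange lemma}

Bolotin and Zaporozhets \cite[Remark 2.3]{BZ26} note that a valuation has the
same sum over the closed chambers of a finite reflection group as over the
fixed spaces of its elements, all intersected with a given polytope. Lemma
\ref{lem:exchange} is the case of the group of sign changes, with the valuation
``meets $K$'', which they also use. Their application is to the symmetric
group, and they quote Wendel's theorem as a separate ingredient.

The pattern of orthants met by a convex set was studied by Lawrence
\cite{La83}. Trading random orientations for random deletions goes back, for
graphs, to McDiarmid \cite{McD81}. Kozma and Moran \cite{KM13} show that equally
many orientations and subgraphs of a network carry a flow of a given size; this
is Lemma \ref{lem:exchange} for a polytope of flows.

\section{Application: Reconstruction under Box Constraints}\label{sec:cs}

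Donoho and Tanner interpret their counts as statements about unique solutions
of underdetermined systems. Applied to the nullspace, Lemma \ref{lem:exchange}
gives such statements directly, and for arbitrary matrices.

Fix a set $I$ of $k<n$ indices. Let $x_0\in\cube$ have fixed entries in $(0,1)$
on $I$, and independent fair bits elsewhere. Call $x_0$ \emph{unique} if no
other $x\in\cube$ solves $Ax=Ax_0$. Call an index $j$ \emph{ambiguous} if some
solution $x\in\cube$ has $x(j)\ne x_0(j)$.

\begin{theorem}[Arbitrary Matrices]\label{thm:any}
Let $A$ be any $n\times N$ matrix and let $j\notin I$. Let $T$ be a uniformly
random subset of $D=\{1,\dots,N\}\setminus(I\cup\{j\})$. Then
\[
\Prob\{j\text{ is ambiguous}\}
=\Prob\bigl\{a_j\in\lin\{a_i:i\in I\cup T\}\bigr\}.
\]
\end{theorem}

\begin{proof}
Put $s_i=1-2x_0(i)$ for $i\notin I$. Then $x_0+\eps v\in\cube$ for some
$\eps>0$ if and only if
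\begin{equation}\label{eq:feas}
s_iv_i\ge0\qquad\text{for all }i\notin I.
\end{equation}
So $j$ is ambiguous exactly when $K=\{v:Av=0,\ v_j=s_j\}$ contains a vector
with $s_iv_i\ge0$ on $D$. On the other hand, $K$ contains a vector vanishing on
$D\setminus T$ exactly when $a_j\in\lin\{a_i:i\in I\cup T\}$. Condition on $s_j$
and apply Lemma \ref{lem:exchange}.
\end{proof}

Thus, for recovering one bit, the box constraints are worth exactly as much as
being told a random half of the other bits. The first consequence is the
uniqueness formula of \cite{DT08}.

\begin{corollary}\label{cor:gp}
If $A$ is in general position, then $x_0$ is unique with probability
$1-P_{N-n,N-k}$. If moreover $A$ is random with orthant-symmetric nullspace,
the same value holds for each fixed choice of the bits. It then also holds for
uniqueness in $\po$ of a fixed nonnegative vector with support $I$.
\end{corollary}

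The second consequence needs no general position. This matters for $\pm1$
matrices, which are never in general position when $N\ge2n-1\ge3$: the first
two rows are equal on some $n$ columns or opposite on some $n$ columns.

\begin{corollary}\label{cor:iid}
Let the entries of $A$ be i.i.d.\ from a fixed law that is not a point mass,
and independent of $x_0$. Under \eqref{eq:prop}, the probability that $x_0$ is
unique tends to $1$ if $\rho<\rho_W(\delta)$, and to $0$ if
$\rho>\rho_W(\delta)$.
\end{corollary}

Universality for far more general constraint sets is known under moment
assumptions \cite{OT18}. For the box, neither moments nor symmetry are needed.

\section{Remaining Proofs}\label{sec:more}

\subsection{Proof of Corollary \ref{cor:gp}}

Fix $j\notin I$. If $x_0$ is not unique, some null vector $v\ne0$ satisfies
\eqref{eq:feas}. Its support has at least $n$ indices other than $j$, and the
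corresponding columns span $\RR^n$. So there is a null vector $w$ with
$w_j=s_j$ whose other nonzero entries lie in the support of $v$. For small
$\eps>0$, the vector $v+\eps w$ satisfies \eqref{eq:feas} and is nonzero at
$j$. Hence $x_0$ fails to be unique exactly when $j$ is ambiguous. By Theorem
\ref{thm:any} and \eqref{eq:coins}, this has probability
$\Prob\{k+|T|\ge n\}=P_{N-n,N-k}$.

Under orthant symmetry, the probability that a nonzero null vector satisfies
\eqref{eq:feas} does not depend on $s$. This gives the second claim, and the
choice $s=(1,\dots,1)$ gives the third. \qed

\subsection{Proof of Corollary \ref{cor:iid}}

Let $q\in(0,1)$ bound the mass of every atom of the law. In an $r$-dimensional
subspace of $\RR^d$, some $r$ coordinates determine the others, so a vector
with i.i.d.\ entries from this law lies in it with probability at most
$q^{d-r}$. (This is Odlyzko's argument \cite{Od88}.) Consider a given
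$n\times t$ submatrix of $A$. Expose its columns one at a time if $t\le n$, and
its rows otherwise. Its rank is less than $\min(n,t)$ with probability at most
$q^{|n-t|}/(1-q)$.

Take $T$ independent of $A$, and average Theorem \ref{thm:any} over $A$. Since
$|T|$ has the law of $X$, we can use \eqref{eq:gap} and Hoeffding's inequality.
For some $c>0$, the following statements hold outside events whose probability
is exponentially small in $N$, uniformly in $j$.

\textbf{Case 1: $\rho<\rho_W(\delta)$.} Here $k+|T|+1\le n-cN$, and the columns
indexed by $I\cup T\cup\{j\}$ are independent. So each $j\notin I$ is ambiguous
with exponentially small probability. By a union bound, with probability
tending to $1$ no $j\notin I$ is ambiguous and the columns indexed by $I$ are
independent. Then $x_0$ is unique.

\textbf{Case 2: $\rho>\rho_W(\delta)$.} Here $k+|T|\ge n+cN$, and the columns
indexed by $I\cup T$ span $\RR^n$. So a given $j\notin I$ is ambiguous with
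probability tending to $1$. \qed

\end{document}
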